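\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,a4wide,booktabs,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}

\DeclareMathOperator{\PCSP}{PCSP}
\DeclareMathOperator{\fPCSP}{fPCSP}
\DeclareMathOperator{\fiPCSP}{fiPCSP}
\DeclareMathOperator{\OR}{\mathsf{OR}}
\DeclareMathOperator{\NAE}{\mathsf{NAE}}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\E}{\mathbb{E}}
\newcommand{\B}{\{0,1\}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\eps}{\epsilon}

\title{On the Uselessness of Sparse Promises}
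\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Boolean predicate $A$ is promise-useless if no non-trivial relaxation $B$ makes $\PCSP(A,B)$ tractable. Austrin, Håstad and Martinsson showed that a random predicate of arity $k$ with $\omega(k2^{5k/6})$ satisfying assignments is promise-useless (assuming $\text{P}\ne\text{NP}$). We show that $2^{0.1413k}$ satisfying assignments suffice. This uses the recent hardness theorem for 2-to-1 games with perfect completeness, and without that theorem we obtain $2^{0.2271k}$. Under the Rich 2-to-1 Conjecture we find the exact threshold when negations are allowed, which is $(2+o(1))k$.

The proofs combine an inverse theorem of Bhangale, Khot, Liu and Minzer with a way of biasing all rows of an obstruction matrix at once.
\end{abstract}

\tableofcontents

\section{Introduction}

An instance of a Constraint Satisfaction Problem (CSP) is a list of local constraints, all of which should be satisfied by one assignment. For each finite constraint language the problem is either in P or NP-hard. This is due to Schaefer \cite{Sch} for Boolean variables and to Bulatov \cite{Bul} and Zhuk \cite{Zhu} in general.

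In a Promise CSP \cite{AGH,BBKO} there are two predicates $A\subseteq B$. We are told that the instance can be satisfied with $A$ as the predicate, and need only satisfy it with $B$. The complexity of this problem, $\PCSP(A,B)$, is governed by its polymorphisms, but no classification is known even over the Boolean domain.

Austrin, Håstad and Martinsson \cite{AHM} asked which promises are of any help at all. They call $A$ \emph{promise-useful} if $\PCSP(A,B)$ is tractable for at least one non-trivial $B$, and \emph{promise-useless} otherwise. There are four settings, depending on whether instances may use negations (the folded case) and constants (the idempotent case). For large arity $k$ they proved that a random predicate accepting $s=\omega(k2^{5k/6})$ strings is useless in all four \cite[Theorem 1.1]{AHM}. They also showed that the basic LP + affine IP algorithm fails once $s$ exceeds a constant times $k$, and asked where in between the threshold lies.

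We know of no later improvement of this bound. Under the Rich 2-to-1 Conjecture \cite{BrKM}, Banakh, Barsukov and Nakajima \cite{BBN}, extending \cite{BrKLM}, prove uselessness for symmetric relations that are connected under changes of one coordinate. A sparse random predicate is neither symmetric nor connected. Under the same conjecture, Banakh and Michno \cite{BM} give hardness conditions for PCSPs whose polymorphisms are unate or polynomial threshold functions. On the algorithmic side, Nakajima, Verwimp and \v{Z}ivn\'y \cite{NVZ} derive usefulness from suitable Abelian embeddings.

\subsection{Results}

Our main result lowers the exponent from $5/6$ to less than $1/7$. All statements of uselessness assume $\text{P}\neq\text{NP}$.

\begin{theorem}[Informal version of Theorem~\ref{thm:random}]\label{thm:intro1}
For any $s\ge 2^{0.1413k}$, a uniformly random set of $s$ strings in $\B^k$ is promise-useless in all four settings, except with probability $2^{-\Omega(k^2)}$.
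\end{theorem}

The reduction starts from 2-to-1 games with perfect completeness. Their hardness was proved in a recent preprint \cite{OAI}, following the 4-to-1 theorem of Fei, Minzer and Wang \cite{FMW}, and we use it as a black box. For $s\ge2^{0.2271k}$ we give a separate proof that does not need it. That proof verifies the hardness criterion of \cite{AHM}, namely that all polymorphisms have small fixing assignments. We also show that this criterion fails for $s\le 2^{0.2075k}$, so it cannot give Theorem~\ref{thm:intro1}.

We do not reach $s=2^{o(k)}$ unconditionally. With a standard conjecture we can close the gap.

\begin{theorem}[Informal version of Theorem~\ref{thm:threshold}]\label{thm:intro2}
Under the Rich 2-to-1 Conjecture, a random predicate with $s\ge 2k+\omega(\sqrt k)$ strings is promise-useless in all four settings with high probability. Unconditionally, one with $s\le 2k-\omega(\sqrt k)$ strings is promise-useful in the two folded settings with high probability.
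\end{theorem}

\begin{table}[h]
\caption{Status of a random predicate of arity $k$ with $s$ satisfying assignments.}
\centering
\begin{tabular}{llll}
\toprule
Size & Status & Source of hardness & Reference\\
\midrule
$s=\omega(k2^{5k/6})$ & useless & Label Cover & \cite{AHM}\\
$s\ge2^{0.2271k}$ & useless & Label Cover & Theorem~\ref{thm:random}\\
$s\ge2^{0.1413k}$ & useless & 2-to-1 games & Theorem~\ref{thm:random}\\
$s\ge2k+\omega(\sqrt k)$ & useless & Rich 2-to-1 Conjecture & Theorem~\ref{thm:threshold}\\
$s\le2k-\omega(\sqrt k)$ & useful (folded) & & Theorem~\ref{thm:threshold}\\
\bottomrule
\end{tabular}
\end{table}

Theorem~\ref{thm:intro2} says that, for random predicates and under the conjecture, usefulness ends where weighted majorities do. It is asked in \cite{AHM} whether weighted majorities and parities explain usefulness for \emph{all} predicates in the folded setting. Proposition~\ref{prop:mod3} shows that they do not.

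\subsection{Overview of Techniques}

The proof in \cite{AHM} shows that every polymorphism is a dictator by examining minors of arity six. For sparse predicates this conclusion is false, and we work with functions of unbounded arity throughout. Given $f$, we look for an obstruction, that is, a matrix with columns in $A$ such that $f$ is $0$ on each of its $k$ rows.

The first ingredient says that an obstruction exists unless fixing a few inputs makes $f$ nearly constant. This needs only that $A$ supports an unbiased distribution with no Abelian embedding. Results of this form are known for connected distributions \cite{Mos,HHM}. We follow their proofs, with the inverse theorem of \cite{BKLM} replacing connectivity, as was done for dictatorship tests in \cite{BKM,BKLM}. Theorem~\ref{thm:intro2} then follows by comparing $f$ with a random 2-to-1 minor.

For the unconditional results we must also handle the few important inputs of $f$. Suppose $|A|\approx2^{\beta k}$ and $H(\theta)=1-\beta$, where $H$ is the binary entropy. By choosing the important columns adaptively, we can make every row a Santha--Vazirani source \cite{SV}. This leaves only $\theta k$ rows in which $f$ may have been forced to $1$.

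There are two ways to repair these rows. If $f$ has no small fixing assignment, we can write a zero of $f$ into each of them. This costs one bit of freedom per row and column, so it needs $\theta\le\beta$. Alternatively, we can use these rows to query 2-to-1 minors of $f$, whose important inputs lie elsewhere. This costs only half a bit, so it needs $\theta\le2\beta$. A single minor can repair only $\beta k$ rows, so we use two minors whose pairings commute.

\subsection{Organization}

Section~\ref{sec:prel} collects notation and the results we quote. Section~\ref{sec:obs} develops the tools for building obstructions, and Section~\ref{sec:hard} turns them into three hardness conditions. We verify these for random predicates in Section~\ref{sec:random} and list open problems in Section~\ref{sec:concl}. One analytic lemma is proved in Appendix~\ref{app:count}.

\section{Preliminaries}\label{sec:prel}

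We mostly keep the notation of \cite{AHM}. For a string $x$, its weight is $w(x)$ and its projection to a set $R$ of coordinates is $x_R$. For $A\subseteq\B^k$, where $k\ge2$, the convex hull is $K(A)$, and $A\oplus b=\{a\oplus b:a\in A\}$. An \emph{$A$-matrix} is a matrix whose columns all lie in $A$. The \emph{subcube} $(J,\alpha)$ is the set $\{x:x_J=\alpha\}$, and its codimension is $|J|$. Density always refers to the uniform measure.

\subsection{PCSPs and Polymorphisms}

In $\PCSP(A,B)$ we are given $k$-tuples of variables. We must distinguish the case where some assignment puts all tuples in $A$ from the case where none puts all tuples in $B$. We write $\fPCSP$ if negations are allowed, and $\fiPCSP$ if constants are allowed as well. A non-trivial $B$ must miss some string in the folded settings, and must miss both $0^k$ and $1^k$ in the other two.

\begin{definition}
A predicate $A$ is \emph{hard} if $\fPCSP(A\oplus b,\OR)$ is NP-hard for all $b\notin A$ and, provided $0^k,1^k\notin A$, $\PCSP(A,\NAE)$ is NP-hard.
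\end{definition}

Shrinking $B$ or allowing constants cannot make a problem easier. Hence a hard predicate is useless in all four settings (compare \cite[Lemma 3.2]{AHM}). All our conditions on $A$ are invariant under $A\mapsto A\oplus b$. In each proof we therefore fix one of the two problems $\fPCSP(A,\OR)$ and $\PCSP(A,\NAE)$.

Call a value $c$ \emph{forbidden} for $f:\B^\ell\to\B$ if no $A$-matrix has all its rows in $f^{-1}(c)$. The \emph{polymorphisms} of the first problem are the functions with $f(\neg x)=\neg f(x)$ for which $0$ is forbidden. Those of the second are the functions for which both values are forbidden. The \emph{minor} of $f$ given by $\pi:[\ell]\to[\ell']$ is $f_\pi(y)=f(y\circ\pi)$, and minors of polymorphisms are polymorphisms.

\begin{claim}\label{claim:dens}
Suppose $(\frac12,\ldots,\frac12)\in K(A)$ and $f$ is a polymorphism. Then $f^{-1}(0)$ and $f^{-1}(1)$ have density at least $1/k$, and $f^{-1}(c)$ has density at least $1/2$ for some forbidden $c$.
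\end{claim}

\begin{proof}
In the folded case both densities are $1/2$. In the other case, draw the columns of a matrix independently from an unbiased distribution on $A$. Each row is uniform, so a value taken with probability more than $1-1/k$ is not forbidden.
\end{proof}

\subsection{Sources of Hardness}

A \emph{$t$-fixing assignment} of $f$ is a subcube of codimension at most $t$ on which $f$ is constant. Such assignments are turned into hardness by the two-layer case of a theorem of Banakh and Kozik.

\begin{theorem}[{\cite[Theorem 3.1]{BK}}]\label{thm:BK}
Suppose each polymorphism $f$ is given a set $C(f)$ of coordinates, of bounded size, such that $\pi(C(f))\cap C(f_\pi)\ne\emptyset$ whenever $\pi$ is injective on $C(f)$. Then the PCSP is NP-hard.
\end{theorem}

Our other reductions use the standard long code construction.

\begin{fact}[{\cite[Theorem 3.12]{BBKO}}]\label{fact:long}
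Consider identities $g=f_\pi$ between function symbols of bounded arity, where no symbol occurs both on a left and on a right side. In polynomial time one can compute an instance of the PCSP which is a Yes-instance if dictators can satisfy the identities, and a No-instance if polymorphisms cannot.
\end{fact}

A \emph{2-to-1 game} is a bipartite multigraph on $U\cup V$ in which each edge $e=(u,v)$ carries a map $\pi_e:[2n]\to[n]$ with exactly two preimages of every point. A labelling $\sigma$ satisfies $e$ if $\pi_e(\sigma(u))=\sigma(v)$. The \emph{value} is the largest fraction of edges that can be satisfied. The game is \emph{rich} if, for each $u$, a random edge at $u$ gives a uniformly random partition of $[2n]$ into pairs.

\begin{theorem}[{\cite[Theorem 1.1]{OAI}}]\label{thm:2to1}
For each $\delta>0$ there is an $n$ for which it is NP-hard to distinguish 2-to-1 games of value $1$ from those of value at most $\delta$.
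\end{theorem}

\begin{conjecture}[Rich 2-to-1 Conjecture \cite{BrKM}]\label{conj:rich}
Theorem~\ref{thm:2to1} holds for rich games.
\end{conjecture}

\subsection{Analytic Tools}

All alphabets below have the form $\Sigma=\B^w$ with $1\le w\le4$. A function $f:\Sigma^n\to\RR$ has Fourier coefficients $\hat f(S)$ for $S\subseteq[n]\times[w]$. Let $\deg S$ be the number of $j\in[n]$ that $S$ meets. The noise operator $T_\rho$ multiplies $\hat f(S)$ by $\rho^{\deg S}$, and $\Stab_\rho(f)=\sum_S\rho^{\deg S}\hat f(S)^2$. We say that $f$ is \emph{$(d,\tau)$-regular} if for every $j\in[n]$,
\[
\sum_{S\text{ meets }j,\ \deg S\le d}\hat f(S)^2\le\tau .
\]

An \emph{Abelian embedding} \cite{BKM} of a distribution $\mu$ on $\Sigma_1\times\dots\times\Sigma_m$ consists of maps $\psi_i$ from $\Sigma_i$ to an Abelian group, not all constant, with $\sum_i\psi_i(x_i)=0$ on the support of $\mu$.

\begin{theorem}[{\cite[Theorem 1]{BKLM}}]\label{thm:inverse}
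Let $\mu$ have uniform marginals and no Abelian embedding. For each $\xi>0$ there is a $\delta>0$ such that, for all $n$ and all $f_i:\Sigma_i^n\to[-1,1]$, if $|\E_{\mu^n}\prod_if_i(x_i)|\ge\xi$ then $\Stab_{1-\delta}(f_i)\ge\delta$ for every $i$.
\end{theorem}

The theorem is stated in \cite{BKLM} for large $n$. Adding dummy coordinates gives it for all $n$.

\section{Building Obstructions}\label{sec:obs}

\subsection{Mixing Relations and Thick Sets}

\begin{definition}
A relation $Q\subseteq\Sigma_1\times\dots\times\Sigma_m$ is \emph{mixing} if some distribution $\mu_Q$ supported in $Q$ has uniform marginals and no Abelian embedding. A set $E\subseteq\B^N$ is \emph{$(t,\eps)$-thick} if its density is at least $\eps$ in every subcube of codimension at most $t$.
\end{definition}

A superset of a mixing relation is mixing. For each $m$ there are finitely many relations, and we fix one $\mu_Q$ for each mixing $Q$. The following theorem is the source of all our obstructions.

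\begin{theorem}\label{thm:hit}
For all $m$ and $\eps>0$ there is a $t_0(m,\eps)$ with the following property. Let $Q_1,\ldots,Q_n\subseteq\Sigma_1\times\dots\times\Sigma_m$ be mixing, and let $E_i\subseteq\Sigma_i^n$ be $(t_0(m,\eps),\eps)$-thick for $i\in[m]$. Then there is an $m\times n$ matrix with row $i$ in $E_i$ and column $j$ in $Q_j$, for all $i$ and $j$.
\end{theorem}

We need two lemmas. The first is a standard regularity lemma (see, e.g., \cite{Jon}).

\begin{lemma}\label{lem:reg}
For all $m,d$ and $\tau,\eta>0$ there is a $t$ such that, for any $f_i:\Sigma_i^n\to[0,1]$, $i\in[m]$, some $J\subseteq[n]$ of size at most $t$ has the following property. For each $i$, all but a fraction $\eta$ of the ways to fix the coordinates in $J$ leave $f_i$ $(d,\tau)$-regular.
\end{lemma}

\begin{proof}
Consider the sum over $i$ of the expected value of $\Stab_{1/2}$ of a random restriction of $f_i$ on $J$. It equals $\sum_i\sum_S2^{-\deg(S\setminus J)}\hat f_i(S)^2$, so it is at most $m$ and does not decrease as $J$ grows. Start with $J=\emptyset$. If the property fails for some $i$, add to $J$ one offending coordinate from each irregular restriction of $f_i$. For each such restriction the expected stability grows by at least $2^{-d}\tau$. Hence there are at most $m2^d/(\eta\tau)$ rounds, and each adds at most $16^{|J|}$ coordinates.
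\end{proof}

The second follows from Theorem~\ref{thm:inverse} and the invariance principle, and is proved in Appendix~\ref{app:count}.

\begin{lemma}\label{lem:count}
For all $m$ and $\eps>0$ there are $d$ and $\tau>0$ with the following property. Let $Q_1,\ldots,Q_n$ be mixing, and let $x_1,\ldots,x_m$ be the rows of a matrix whose columns are drawn independently from $\mu_{Q_1},\ldots,\mu_{Q_n}$. If each $f_i:\Sigma_i^n\to[0,1]$ is $(d,\tau)$-regular with mean at least $\eps$, then $\E\prod_if_i(x_i)>0$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:hit}]
Take $d,\tau$ from Lemma~\ref{lem:count}. Apply Lemma~\ref{lem:reg} to the indicators of the $E_i$ with $\eta=1/(2m)$, and set $t_0(m,\eps)=4t$. Draw each column $j\in J$ from $\mu_{Q_j}$. Every row is uniform, so for some outcome all $m$ restrictions are regular. By thickness they have mean at least $\eps$, and Lemma~\ref{lem:count} supplies the remaining columns.
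\end{proof}

\subsection{Good Restrictions}

From now on, for a predicate of arity $k$, we let
\[
\eps=\frac1{100k},\qquad t_0=\max_{m\le k}t_0(m,\eps).
\]
A polymorphism has a preimage that is not thick, but many of its restrictions are. We need this to survive when a few unimportant inputs are fixed as well.

\begin{lemma}\label{lem:good}
There are $t,t'$, depending only on $k$, such that every $f:\B^\ell\to\B$ has sets of coordinates $J(f)\subseteq L(f)$, of sizes at most $t$ and $t'$, with the following property. Let $c\in\B$ and let $E=f^{-1}(c)$ have density $\gamma$. Call $\alpha\in\B^{J(f)}$ \emph{good} if $E$ is $(t_0,\eps)$-thick after every restriction that sets $J(f)$ to $\alpha$ and fixes at most $12t$ further coordinates, all outside $L(f)$. Then the good strings have density at least $\gamma-4\eps$.
\end{lemma}

\begin{proof}
Let $t$ and $J(f)$ come from Lemma~\ref{lem:reg} for the single function $f$, with $d=t_0$, $\tau=\eps^24^{-t_0}$ and $\eta=\eps$. In a regular restriction, all Fourier coefficients of degree $1,\ldots,t_0$ have absolute value at most $\eps2^{-t_0}$. Fixing $t_0$ more coordinates therefore changes the density by at most $\eps$. So $E$ is $(t_0,2\eps)$-thick after any regular restriction in which its density is at least $3\eps$. These restrictions make up a fraction at least $\gamma-3\eps-\eta$.

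It remains to choose $L(f)$ so that they are good. Let $D=13t+t_0$. Let $L(f)$ be the union of $J(f)$ and all $S$ with $|S|\le D$ and $|\hat f(S)|\ge\eps2^{-D}$. By Parseval's identity its size is bounded in terms of $k$. The mean of $f$ on a subcube of codimension at most $D$ is a signed sum of at most $2^D$ coefficients. Releasing fixed coordinates outside $L(f)$ removes only coefficients smaller than $\eps2^{-D}$, and so changes the mean by at most $\eps$.
\end{proof}

\subsection{Steering the Rows}

With unbiased columns, only about half of the rows would receive a good restriction. We can do better when $K(A)$ is large.

\begin{definition}
For an integer $1\le r\le k/2$, the predicate $A$ is \emph{$r$-steerable} if $K(A)$ contains $[r/k,1-r/k]^k$.
\end{definition}

\begin{lemma}\label{lem:steer}
If $A$ is $r$-steerable and $G\subseteq\B^\ell$ has density at least $1/2-4\eps$, then some $A$-matrix has at most $r$ rows outside $G$.
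\end{lemma}

\begin{proof}
Let $\theta=r/k$. Following \cite{RVW}, let $\nu$ be the distribution on $\B^\ell$ with weights proportional to $1-\theta$ on $G$ and to $\theta$ elsewhere. Under $\nu$, each bit is $1$ with probability in $[\theta,1-\theta]$, whatever the earlier bits are.

Generate the columns one at a time. At each step, form the vector of these conditional probabilities for the $k$ partial rows. It lies in $K(A)$, so we can draw the next column from a distribution on $A$ with exactly these marginals. In the end each row has distribution $\nu$. If $G$ has density $\gamma$, a row misses $G$ with probability
\[
\frac{\theta(1-\gamma)}{\theta(1-\gamma)+(1-\theta)\gamma}\le\theta\cdot\frac{1+8\eps}{1-8\eps}\le\theta\Bigl(1+\frac1{5k}\Bigr),
\]
as the left side decreases in $\gamma$. The expected number of such rows is less than $r+1$.
\end{proof}

\section{Hardness Conditions}\label{sec:hard}

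We give three conditions, in order of increasing reach and increasingly strong starting point. Two of them use the following lemma to select coordinates.

\begin{lemma}\label{lem:hitset}
Let $E\subseteq\B^\ell$ have density at least $1/k$, and let $d\ge1$. There is a set $C_d(E)$ of at most $4k^2d2^d$ coordinates which meets $J$ whenever $|J|\le d$ and $E$ has density at most $1/(2k)$ in some subcube $(J,\alpha)$.
\end{lemma}

\begin{proof}
Every such $J$ is non-empty. Take a maximal family of such subcubes $(J_1,\alpha_1),\ldots,(J_m,\alpha_m)$ with disjoint $J_i$, and let $C_d(E)=\bigcup_iJ_i$. If $m\ge1$, let $X$ be the average over $i$ of $2^{|J_i|}$ times the indicator of the $i$th subcube. The terms are independent, so $X$ has mean $1$ and variance at most $2^d/m$. Thus
\[
1/k\le\Pr[E]\le\E[X\cdot1_E]+\E|X-1|\le1/(2k)+\sqrt{2^d/m},
\]
and $m\le4k^22^d$.
\end{proof}

\subsection{Fixing Assignments}

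For $R\subseteq[k]$ and $z\in\B^R$, let $A_{R,z}=\{a_{[k]\setminus R}:a\in A,\ a_R=z\}$.

\begin{theorem}\label{thm:fix}
Suppose $A$ is $r$-steerable and $A_{R,z}$ is mixing for all $R$ of size $r$ and all $z$. Then every polymorphism has a $t$-fixing assignment, and $A$ is hard.
\end{theorem}

\begin{proof}
Let $f$ be a polymorphism, and let $c$ be a forbidden value such that $E=f^{-1}(c)$ has density at least $1/2$. We claim that $E$ misses some subcube $(J(f),\alpha)$. Suppose not.

By Lemmas~\ref{lem:good} and~\ref{lem:steer} we can choose the columns in $J(f)$ so that all rows outside some set $R$ of size $r$ are good. Complete each row in $R$ to a point of $E$. This prescribes a pattern $z^j\in\B^R$ for each remaining column $j$. Theorem~\ref{thm:hit}, applied with the relations $A_{R,z^j}$, completes all other rows to points of $E$. This is impossible, since $c$ is forbidden.

So $f$ has a fixing assignment on $J(f)$. Let $C(f)=J(f)\cup C_t(f^{-1}(0))\cup C_t(f^{-1}(1))$. If $\pi$ is injective on $C(f)$, then $f_\pi$ has a fixing assignment on $\pi(J(f))$. By Lemma~\ref{lem:hitset} this set meets $C(f_\pi)$, and Theorem~\ref{thm:BK} applies.
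\end{proof}

Fixing assignments cannot take us much further.

\begin{proposition}\label{prop:nofix}
Suppose any two strings in $A$, equal or not, have a $1$ in common. Then for every $d$, $\fiPCSP(A,\OR)$ has a polymorphism with no $d$-fixing assignment.
\end{proposition}

\begin{proof}
Take $\ell>k(d+1)$ and $Z=\{z\in\B^\ell:z_1=1,\ w(z)\le d+1\}$. Let $f(x)=\neg x_1$ if $x$ or $\neg x$ is in $Z$, and $f(x)=x_1$ otherwise. This function is folded and idempotent. Suppose $f$ is $0$ on all rows of an $A$-matrix. The rows that start with $1$ then lie in $Z$, so some column is $0$ on all of them. That column has no $1$ in common with the first column, a contradiction.

Now take a subcube of codimension at most $d$. By folding we may assume that it allows $x_1=1$. With $x_1=1$, setting the other free coordinates to $0$ gives $f=0$, and setting them to $1$ gives $f=1$.
\end{proof}

The hypothesis fails for a random predicate of size $s$ with probability at most $s^2(3/4)^k+s2^{-k}$. This tends to $0$ for $s\le2^{0.2075k}$.

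\subsection{Beyond Fixing Assignments: Squares}

We now let the rows that are not good query minors of $f$. The columns then come in groups of four.

\begin{definition}
Let $R_1,R_2\subseteq[k]$ be disjoint. A \emph{square} is a map $a:\B^2\to\B^k$ such that $a(y_1,y_2)_{R_h}$ does not depend on $y_h$, for $h=1,2$. Row $i$ of a square is described by two bits if $i\in R_1\cup R_2$ and by four bits otherwise. This identifies the set of squares with a product $\Sigma_1\times\dots\times\Sigma_k$. We let $Q(A;R_1,R_2)$ be the relation consisting of the squares with all four values in $A$.
\end{definition}

\begin{theorem}\label{thm:square}
Suppose that
\begin{enumerate}
\item $A$ is $2r$-steerable,
\item $A_{R,z}$ is non-empty for all $R$ of size $r$ and all $z$, and
\item $Q(A;R_1,R_2)$ is mixing for all disjoint $R_1,R_2$ of size $r$.
\end{enumerate}
Then $A$ is hard.
\end{theorem}

\begin{proof}
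Let $T=10t'^2$ and $\delta=1/T$, and take a game from Theorem~\ref{thm:2to1}. We use tuples of $T$ vertices, as in the construction of smooth Label Cover \cite{Kho}. For each $q\in(U\cup V)^T$ with at most one entry in $V$ we have a symbol $f_q$, whose coordinates are the tuples of labels for $q$. For each $q\in U^T$, each position $p$ and each edge $e=(q_p,v)$, we require $f_{q'}=(f_q)_\pi$. Here $q'$ is $q$ with $q_p$ replaced by $v$, and $\pi$ applies $\pi_e$ in position $p$.

A labelling that satisfies all edges gives a solution by dictators. By Fact~\ref{fact:long}, it remains to show that there is no solution by polymorphisms when the value is at most $\delta$. Suppose there is one.

Choose independent uniform edges $e_1,\ldots,e_T$, and a uniform pair of distinct positions $p_1,p_2$. Let $f$ be the function of the tuple of left endpoints. For $h=1,2$, let $\pi_h$ apply $\pi_{e_{p_h}}$ in position $p_h$, and let $g_h=f_{\pi_h}$. Group the coordinates of $f$ into \emph{blocks} according to their image under both maps together. A block consists of four coordinates of $f$, and corresponds to two coordinates of each $g_h$.

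\begin{claim}\label{claim:blocks}
With positive probability, no block contains two of the elements of the lists $L(f)$, $L(g_1)$ and $L(g_2)$.
\end{claim}

\begin{proof}
For two elements of the same list, fix a position $p$ where they differ. Two elements of $L(f)$ can share a block only if $p\in\{p_1,p_2\}$. Since $f$ does not depend on $p_1,p_2$, this has probability $2/T$. Two elements of $L(g_1)$ can share a block only if $p=p_2$. Since $g_1$ does not depend on $p_2$, this has probability at most $1/(T-1)$. The same holds for $g_2$. In total these events have probability at most $3t'^2/T$.

Next fix all choices except $e_{p_1}=(u,v)$. By the identities, $f$ and $g_2$ are then determined by $u$, and $g_1$ is determined by $v$. If an element of $L(f)$ shares a block with an element of $L(g_1)$, their labels in position $p_1$ satisfy $e_{p_1}$. Picking labels at random from the two lists gives a labelling of the game, so this event has probability at most $t'^2\delta$. The same argument applies to $g_2$ and $g_1$, and, using $p_2$, to $f$ and $g_2$. The total failure probability is at most $3t'^2(1/T+\delta)<1$.
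\end{proof}

Fix an outcome as in the claim, and a forbidden value $c$ for which $f^{-1}(c)$ has density at least $1/2$. Good strings are understood with respect to $c$. We build an $A$-matrix with all rows in $f^{-1}(c)$.

By Lemmas~\ref{lem:good} and~\ref{lem:steer} we can assign a string of $A$ to each $j\in J(f)$ so that at most $2r$ rows are not good for $f$. Cover these rows by disjoint sets $R_1,R_2$ of size $r$. By Claim~\ref{claim:dens}, $g_h^{-1}(c)$ has density at least $1/k>4\eps$, so $g_h$ has a good string $\alpha^h$. To each $j\in J(g_h)$ assign a string of $A$ that equals $\alpha^h_j$ everywhere on $R_h$, using the second hypothesis.

We have now assigned strings to at most $3t$ distinct blocks. Use each string for all four columns of its block. Read a row in $R_h$ as a partial input to $g_h$, and any other row as a partial input to $f$. For the function $g\in\{f,g_1,g_2\}$ in question, the row sets $J(g)$ to a good string. It fixes at most $12t$ further coordinates, and by Claim~\ref{claim:blocks} they are all outside $L(g)$. So the set $E_i$ of completions of row $i$ on which $g=c$ is $(t_0,\eps)$-thick.

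Identify each remaining block with $\B^2$ so that $\pi_h$ forgets $y_h$. Theorem~\ref{thm:hit}, applied to $Q(A;R_1,R_2)$, fills these blocks with squares so that row $i$ lies in $E_i$. All columns are in $A$. A row outside $R_1\cup R_2$ is in $f^{-1}(c)$. A row in $R_h$ has the form $y\circ\pi_h$ with $f(y\circ\pi_h)=g_h(y)=c$. This contradicts that $c$ is forbidden.
\end{proof}

\subsection{Rich Games}

With rich games no rows need to be repaired.

\begin{theorem}\label{thm:rich}
Assuming Conjecture~\ref{conj:rich}, every mixing predicate $A\subseteq\B^k$ is hard.
\end{theorem}

As in \cite{BrKM,BGS,BM}, we compare the uniform distribution with its pull-back under a random pairing. We only have to transfer an upper bound on a density, which is easy.

\begin{lemma}\label{lem:transfer}
There is an $\eps'\in(0,1/k)$, depending only on $k$, such that the following holds for all $d$ and all large enough $n$. Suppose $E\subseteq\B^{2n}$ has density at most $\eps'$ in a subcube $(J,\alpha)$ with $|J|\le d$. For at least half of the 2-to-1 maps $\pi:[2n]\to[n]$, $\pi$ is injective on $J$ and $\{y:y\circ\pi\in E\}$ has density at most $1/(2k)$ in the subcube $(\pi(J),\alpha)$.
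\end{lemma}

\begin{proof}
A random $\pi$ is injective on $J$ with probability $1-o(1)$, and we condition on this. Let $y$ be uniform in $(\pi(J),\alpha)$ and let $x=y\circ\pi$. Then $x_J=\alpha$. The other $N=2n-|J|$ bits have a permutation-invariant distribution, and their weight $W$ is distributed as $w(\alpha)+2\,\mathrm{Bin}(n-|J|,1/2)$.

For $n\ge d^2$, Chebyshev's inequality gives $|W-N/2|\le(4\sqrt k+1)\sqrt n$ except with probability $1/(16k)$. For $w$ in this range and large $n$, Stirling's formula gives $\Pr[W=w]\le C2^{-N}\binom Nw$, where $C\ge1$ depends only on $k$. With $\eps'=1/(16kC)$ we get $\Pr[x\in E]\le1/(8k)$. By Markov's inequality, three quarters of the maps that are injective on $J$ are as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rich}]
Apply Fact~\ref{fact:long} to the identities $f_v=(f_u)_{\pi_e}$, for the edges $e=(u,v)$ of a rich game. If the value is $1$, dictators satisfy them. Suppose polymorphisms satisfy them, and let $d=t_0(k,\eps')$.

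Since $0$ is forbidden for $f_u$, Theorem~\ref{thm:hit} shows that $f_u^{-1}(0)$ is not $(d,\eps')$-thick. Let $(J_u,\alpha_u)$ be a subcube witnessing this. By Lemmas~\ref{lem:transfer} and~\ref{lem:hitset}, $\pi_e(J_u)$ meets $C_d(f_v^{-1}(0))$ for at least half of the edges at $u$. Random labels from these sets show that the value is at least $1/(8k^2d^22^d)$. We take $\delta$ smaller than this. Every game has value at least $1/n$, so a small $\delta$ also makes $n$ as large as Lemma~\ref{lem:transfer} requires.
\end{proof}

\subsection{Embeddings Other than Parity}

By \cite[Theorem 4.12]{AHM}, $A$ is useful in the folded settings if it implies a weighted majority, meaning that $\sum_iu_i(a_i-1/2)\ge0$ on $A$ for some non-zero integer vector $u$. It is also useful if some non-empty parity is constant on $A$. One might hope that Theorem~\ref{thm:rich} extends to all other predicates. It does not. Our example is a Boolean instance of the theme of \cite{NVZ}, that Abelian embeddings lead to algorithms.

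\begin{proposition}\label{prop:mod3}
Some predicate is promise-useful in the folded settings although it implies no weighted majority and no parity.
\end{proposition}

\begin{proof}
Write truth values as $\pm1\in\F_3$, and index the coordinates by $\F_3^n\setminus\{0\}$ for a large $n$. Let $A$ consist of the strings $(h(\Lambda x))_{x\neq 0}$, where $\Lambda:\F_3^n\to\F_3^2$ is linear, $h:\F_3^2\to\{\pm1\}$ and $h(0)=1$.

These strings lie in the affine space $V$ of evaluations of polynomials of degree at most $4$ with constant term $1$. We have $|V|\le3^{O(n^4)}$, and by the Reed--Muller distance each $v\in V$ has at least $3^{n-2}-1$ non-zero coordinates. By a union bound there is a $\pm1$ string $b$ such that each $v\in V$ has a coordinate with $v_x=-b_x$. Given an instance, solve the linear system over $\F_3$ which says that each tuple of literals lies in $V$. Then set the variables with value $0$ arbitrarily. No tuple becomes $b$, so $A$ is useful.

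Suppose the parity on a set $S$ is constant on $A$. Since $A$ contains the all-$1$ string, $S$ meets both $\{\lambda=1\}$ and $\{\lambda=-1\}$ in an even number of points, for every linear form $\lambda$. Let $\omega\in\F_4$ have order $3$. Then $\sum_{x\in S}\omega^{\lambda(x)}=|S|$ in $\F_4$ for all $\lambda$. Fourier inversion over $\F_4$ shows that the indicator of $S$ vanishes at all $x\ne0$, so $S$ is empty.

Finally, choose $\Lambda$ uniformly, and choose the values $h(y)$ for $y\ne0$ independently with mean $-1/8$. This gives an unbiased distribution with support $A$. A weighted majority would therefore hold with equality on $A$. After dividing the weights by their greatest common divisor, the coordinates of odd weight would give a constant parity.
\end{proof}

\section{Asymptotic Bounds for Large Arities}\label{sec:random}

Let $A$ be a uniformly random subset of $\B^k$ of size $s<2^k$. Our hardness conditions are preserved under adding strings, and $A$ can be coupled to contain $s$ independent uniform strings. We may therefore verify the conditions for independent samples.

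For $h=1,2$, let $\beta_h$ be the solution in $(0,1/4)$ of
\[
H(h\beta)=1-\beta .
\]
Numerically, $\beta_1=0.22709\ldots$ and $\beta_2=0.1412\ldots$.

\begin{theorem}\label{thm:random}
If $s\ge k^62^{\beta_2k}$, then $A$ satisfies the hypotheses of Theorem~\ref{thm:square} except with probability $2^{-\Omega(k^2)}$. If $s\ge k^62^{\beta_1k}$, the same is true for Theorem~\ref{thm:fix}. In both cases $A$ is hard.
\end{theorem}

Let $h\in\{1,2\}$, $s\ge k^62^{\beta_hk}$ and $r=\lceil\beta_hk\rceil+1$, so that $s\ge k^62^r/4$. We begin with steerability, which is a simple case of the phenomenon studied in \cite{DFM}.

\begin{lemma}\label{lem:randsteer}
Except with probability $2^{-\Omega(k^2)}$, $A$ is $hr$-steerable.
\end{lemma}

\begin{proof}
Let $\rho=hr$. For large $k$ we have $h\beta_hk\le\rho-1<k/2-1$, and so $\binom k{\rho-1}\ge2^{(1-\beta_h)k}/(k+1)$. Fix $b\in\B^k$. The expected number of samples at distance $\rho-1$ from $b$ is at least $k^6/(k+1)$, so there are at least $k^4$ of them except with probability $2^{-\Omega(k^5)}$. They are independent and uniform on the sphere. By Hoeffding's inequality, their average differs from $b$ by more than $\rho/k$ in a given coordinate with probability at most $e^{-2k^2}$.

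By a union bound, $K(A)$ contains, for every $b$, a point within $\rho/k$ of $b$ in all coordinates. Any linear function is at least as large at one of these points as anywhere on $[\rho/k,1-\rho/k]^k$. So no hyperplane separates a point of this cube from $K(A)$.
\end{proof}

To recognize mixing relations, encode $x\in\Sigma_1\times\dots\times\Sigma_m$ by the vector $\phi(x)\in\B^D$ of indicators of the events $x_i=\sigma$, for non-zero $\sigma\in\Sigma_i$. Here $m\le D\le15m$. Let $\bar\phi$ be the mean of $\phi$ under the uniform distribution. For Boolean predicates, the two conditions below are essentially those called ``modular free'' and ``somewhat spread'' in \cite[Section 7]{AHM}.

\begin{claim}\label{claim:crit}
If the differences of vectors in $\phi(Q)$ generate $\ZZ^D$, and $\bar\phi$ is in the interior of $K(\phi(Q))$, then $Q$ is mixing.
\end{claim}

\begin{proof}
An interior point is a convex combination with all weights positive. This gives a distribution with uniform marginals and support $Q$. Suppose $\sum_i\psi_i(x_i)=0$ on $Q$. The homomorphism from $\ZZ^D$ that sends the unit vector $(i,\sigma)$ to $\psi_i(\sigma)-\psi_i(0)$ vanishes on all the differences. It is therefore zero, and all $\psi_i$ are constant.
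\end{proof}

\begin{lemma}\label{lem:randmix}
For large $m$, a set of $m^3$ independent uniform elements of $\Sigma_1\times\dots\times\Sigma_m$ is mixing with probability at least $1/2$.
\end{lemma}

\begin{proof}
Take differences of the encodings with that of the first sample. A non-zero linear form modulo a prime $p$ is non-constant as a function of some $x_i$. So a random difference lies in a given proper subspace of $\F_p^D$ with probability at most $15/16$, and $D^2$ differences fail to span with probability at most $D(15/16)^D$.

Apply this with $p=2$ to the first $D^2$ differences. We obtain a non-zero $D\times D$ minor. Its absolute value is at most $D!$, so it has at most $D^2$ prime factors. With probability $1-o(1)$, the next $D^2$ differences span modulo each of these primes. The index of the lattice they all generate divides the minor, and is then $1$.

For the second condition, let $Y=\phi(x)-\bar\phi$. We have $\|Y\|\le\sqrt D$, and the covariance matrix of $Y$ has all eigenvalues at least $1/256$. Let $N=m^3$. By Chebyshev's inequality, with probability $0.9$ the sample mean of $Y$ has norm $O(\sqrt{D/N})$, and the sample mean of $YY^T$ is within $O(D/\sqrt N)=o(1)$ of the covariance matrix in Frobenius norm. Suppose a unit vector $u$ has $\langle u,Y\rangle\le0$ for all samples. Then the sample mean of $\langle u,Y\rangle^2$ is at most $\sqrt D\cdot O(\sqrt{D/N})=o(1)$, a contradiction.
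\end{proof}

The next lemma explains the factor $2$ in the definition of $\beta_2$. Although a square constrains $2r$ rows, about $2^r$ strings suffice to find one.

\begin{lemma}\label{lem:randsq}
Let $R_1,R_2$ be disjoint sets of size $r\ge4$. There is a procedure which, given $4\cdot2^r$ independent uniform strings, finds a square among them with probability at least $1/3$. Conditioned on success, the square is uniformly distributed.
\end{lemma}

\begin{proof}
Split the strings into four groups of size $N=2^r$, one for each corner $y\in\B^2$. A \emph{candidate} takes one string from each group. It is a square if four equalities between $r$-bit strings hold, one for each side. So the number $X$ of candidates that are squares has mean $1$.

Consider two candidates that share exactly the corners in $I\subseteq\B^2$, and let $e(I)$ be the number of sides with both ends in $I$. There are at most $N^{8-|I|}$ such pairs, and both are squares with probability $N^{e(I)-8}$. We have $e(I)\le|I|-1$ unless $I$ is empty or everything. Hence $\E X^2\le2+14/N\le3$, and $\Pr[X>0]\ge1/3$.

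Output the first candidate that is a square. The squares form a group under $\oplus$. For a square $b$, adding $b(y)$ to all strings of group $y$ preserves their distribution and the set of successful candidates, and adds $b$ to the output. So the output is uniform.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:random}]
Lemma~\ref{lem:randsteer} gives steerability. Fix $R$ of size $r$ and $z\in\B^R$. The expected number of samples with $a_R=z$ is at least $k^6/4$, so there are at least $k^5$ except with probability $2^{-\Omega(k^6)}$. They are uniform outside $R$. Split them into $k^2$ batches and apply Lemma~\ref{lem:randmix} to each. It follows that $A_{R,z}$ is mixing, and in particular non-empty, except with probability $2^{-\Omega(k^2)}$.

Now fix $R_1,R_2$. We can run the procedure of Lemma~\ref{lem:randsq} on $\lfloor k^6/16\rfloor$ disjoint sets of samples. Except with probability $2^{-\Omega(k^6)}$, this gives $k^5$ independent uniform squares. As before, $Q(A;R_1,R_2)$ is mixing except with probability $2^{-\Omega(k^2)}$. There are at most $3^k$ pairs $(R,z)$ and at most $3^k$ pairs $(R_1,R_2)$, so a union bound completes the proof.
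\end{proof}

\subsection{The Threshold under the Rich 2-to-1 Conjecture}

\begin{theorem}\label{thm:threshold}
If $s\ge2k+\omega(\sqrt k)$, then $A$ is mixing with probability $1-o(1)$, and hence hard under Conjecture~\ref{conj:rich}. If $s\le2k-\omega(\sqrt k)$, then $A$ is promise-useful in the folded settings with probability $1-o(1)$.
\end{theorem}

Füredi \cite{Fur} showed that $2k$ is the threshold for $K(A)$ to contain the centre of the cube, and much more is known about lattices generated by random vectors \cite{NW}. We need the centre to be an interior point, so we include a short proof. The first lemma is based on an observation of Odlyzko \cite{Odl}, and the second on an exchange argument that McDiarmid \cite{McD} used for random orientations of graphs.

\begin{lemma}\label{lem:span}
Over any field, fix a vector $z$ and let $a$ be uniform in $\B^k$. Then $a-z$ lies in a given subspace of codimension $c$ with probability at most $2^{-c}$. Moreover, $k+u$ independent such vectors fail to span with probability at most $2^{-u}$.
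\end{lemma}

\begin{proof}
A vector in the subspace is determined by some $k-c$ of its coordinates, which gives the first claim. If the vectors so far span a space of codimension $c$, one more vector therefore reduces $2^c-1$ to at most $2^{-c}(2^c-1)+(1-2^{-c})(2^{c-1}-1)=(2^c-1)/2$ in expectation. The second claim follows by Markov's inequality.
\end{proof}

\begin{lemma}\label{lem:cone}
Fix $v,v_1,\ldots,v_s\in\RR^k$. The probability that $v$ is in the cone generated by $\pm v_1,\ldots,\pm v_s$, with independent uniform signs, equals the probability that $v$ is in the span of $\{v_i:i\in X\}$, for a uniformly random $X\subseteq[s]$.
\end{lemma}

\begin{proof}
Let $C$ be a convex cone, and let $I$ be the interval $\{\lambda:v-\lambda v_i\in C\}$. In Iverson notation,
\[
[I\text{ meets }[0,\infty)]+[I\text{ meets }(-\infty,0]]=[0\in I]+[I\ne\emptyset].
\]
So adding a random one of the rays $\pm v_i$ to $C$ captures $v$ with the same probability as adding the whole line with probability $1/2$. Make this replacement for each $i$ in turn.
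\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:threshold}]
By monotonicity we may assume $s\le3k$. The samples are then distinct with high probability. Subtract $(\frac12,\ldots,\frac12)$ from them, and let $C$ be the cone they generate. Let $v$ be a further independent vector of the same kind, and let $p=\Pr[v\in C]$. The vectors are symmetrically distributed, so by Lemma~\ref{lem:cone}, $p$ is the probability that $v$ is in the span of $\mathrm{Bin}(s,1/2)$ such vectors.

Suppose $s\ge2k+\omega(\sqrt k)$. With high probability this number is at least $k+\sqrt k$, so $p\to1$ by Lemma~\ref{lem:span}. If $C\ne\RR^k$, then $C$ lies in a half-space $\langle u,\cdot\rangle\ge0$. The variable $\langle u,v\rangle$ is symmetric and non-zero with probability at least $1/2$, so $v\notin C$ with probability at least $1/4$. Thus $\Pr[C\ne\RR^k]\le4(1-p)\to0$, and the centre is interior to $K(A)$ with high probability.

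For the lattice, repeat the argument of Lemma~\ref{lem:randmix} with two batches of $k+\lceil\sqrt k\rceil$ differences. By Lemma~\ref{lem:span} it fails with probability at most $(k^2+1)2^{-\sqrt k}$. Claim~\ref{claim:crit} now shows that $A$ is mixing.

Suppose instead that $s\le2k-\omega(\sqrt k)$. With high probability the span has dimension at most $k-\sqrt k$, so $\Pr[C=\RR^k]\le p\to0$. A rational cone other than $\RR^k$ lies in a half-space with an integer normal. So $A$ implies a weighted majority, and \cite[Theorem 4.12]{AHM} applies.
\end{proof}

\section{Concluding Remarks}\label{sec:concl}

The main problem left open is to prove Theorem~\ref{thm:rich} without Conjecture~\ref{conj:rich}, or at least to reach $s=2^{o(k)}$. Our exponent comes from asking about $2\beta k$ rows to be constant on the pairs of a 2-to-1 map, and we see no cheaper way to repair a row.

For small fixing assignments in Promise-SAT, our results place the critical exponent between $0.2075$ and $0.2271$, and it would be good to know its value. Without negations, we have not shown that $2k$ is the right threshold. Finally, Theorem~\ref{thm:rich} and Proposition~\ref{prop:mod3} leave the question of which Abelian embeddings make a Boolean predicate useful.

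\appendix

\section{Proof of Lemma~\ref{lem:count}}\label{app:count}

We use two classical inequalities. The first is Bonami's lemma \cite[Chapter 9]{OD}: a multilinear polynomial $V$ of degree $d$ in independent uniform signs and standard Gaussians satisfies $\E V^4\le9^d(\E V^2)^2$. The second is Borell's reverse hypercontractivity \cite{Bor}: for $\rho$-correlated standard Gaussian vectors $G,Y$, with $0\le\rho<1$, and $[0,1]$-valued functions $F,F'$,
\begin{equation}\label{eq:borell}
\E[F(G)F'(Y)]\ge(\E F\cdot\E F')^{1/(1-\rho)}.
\end{equation}
All constants below depend only on $m$ and $\eps$, where $\eps>0$ is arbitrary.

\paragraph{The Gaussian analogue.}
For a mixing $Q$, let $\Gamma_Q$ be the covariance matrix under $\mu_Q$ of the non-constant characters of the $m$ symbols. The marginals are uniform, so its $m$ diagonal blocks are identity matrices. It is non-singular, since a linear relation between the characters would be an Abelian embedding into $\RR$. There are finitely many $Q$, so $\Gamma_Q\succeq\lambda I$ for a constant $\lambda\in(0,1)$.

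Replace the characters of column $j$ by a centred Gaussian vector with covariance $\Gamma_{Q_j}$, independently for each $j$. Let $G_i$ collect the Gaussians of row $i$. With $\rho=\sqrt{1-\lambda}$ we can write $G_i=\rho Y_i+\sqrt\lambda Z_i$. Here each $Y_i$ and $Z_i$ is a standard Gaussian vector, and the $Z_i$ are independent of each other and of $(Y_1,\ldots,Y_m)$.

Let $F_i$ be $[0,1]$-valued with $\E F_i(G_i)\ge\eps/2$, and put $\kappa=(\eps/4m)^{1/(1-\rho)}$. The event $\E[F_i(G_i)\mid Y_i]<\kappa$ has probability less than $1/(2m)$, as otherwise its indicator would violate \eqref{eq:borell}. By a union bound and conditional independence,
\begin{equation}\label{eq:gauss}
\E\prod_iF_i(G_i)\ge c_0:=\kappa^m/2 .
\end{equation}
Set $\xi=\min(c_0,\eps)/(6m)$.

\paragraph{Adding noise.}
Let $M$ be the number of mixing relations. Take a $\delta$ that works in Theorem~\ref{thm:inverse} for all $\mu_Q$ with error $\xi/(mM)$, and let $\gamma=\delta^2/2$. The operator $T_{1-\gamma}$ is the composition, over all $Q$, of the same operator acting only on the columns with $Q_j=Q$. Apply these partial operators to $f_1,\ldots,f_m$ one at a time.

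In one such step, condition on the columns with $Q_j\ne Q$. The change in the expectation is the expectation of a product of $m$ functions bounded by $1$. One of them is $g-T_{1-\gamma}g$ for a $[0,1]$-valued $g$, and
\[
\Stab_{1-\delta}(g-T_{1-\gamma}g)\le\max_{j\ge0}(1-\delta)^j\gamma j\le\gamma/\delta<\delta .
\]
So the change is at most $\xi/(mM)$. In total,
\begin{equation}\label{eq:noise}
\Bigl|\E\prod_if_i(x_i)-\E\prod_iT_{1-\gamma}f_i(x_i)\Bigr|\le\xi .
\end{equation}

\paragraph{Passing to Gaussians.}
Choose $d$ with $(1-\gamma)^d\le\xi$, and let $P_i$ be the part of $T_{1-\gamma}f_i$ of degree at most $d$. Let $\zeta:\RR\to[0,1]$ be $1$-Lipschitz, with three bounded derivatives, and within $\xi$ of the identity on $[0,1]$. Then
\begin{equation}\label{eq:trunc}
\E\bigl|\zeta(P_i(x_i))-T_{1-\gamma}f_i(x_i)\bigr|\le2\xi .
\end{equation}

We now run the proof of the invariance principle \cite{MOO,Mos}. Let $\Psi(y)$ be either $\prod_i\zeta(y_i)$ or a single $\zeta(y_i)$. In $\E\Psi(P_1,\ldots,P_m)$, replace the columns by their Gaussians one at a time. At column $j$, write $P_i=U_i+V_{ij}$, where $V_{ij}$ collects the terms involving that column. Given the other columns, the first and second joint moments of $(V_{ij})_i$ are the same before and after the replacement. By Taylor's theorem and Bonami's lemma, used with degree $4d$, the expectation changes by $O(\sum_i(\E V_{ij}^2)^{3/2})$. Regularity gives $\E V_{ij}^2\le\tau$, and $\sum_j\E V_{ij}^2\le d$. The total change is therefore $O(\sqrt\tau)$, and we choose $\tau$ so that it is at most $\xi$.

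By \eqref{eq:trunc}, the function $F_i=\zeta\circ P_i$ then has Gaussian mean at least $\eps-3\xi\ge\eps/2$. Combining \eqref{eq:gauss}, \eqref{eq:noise} and \eqref{eq:trunc} gives
\[
\E\prod_if_i(x_i)\ge c_0-(2m+2)\xi>0 ,
\]
which proves the lemma. \qed

\end{document}
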